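# Difference sets without Bohr neighbourhoods: a short proof by plurality vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griesmer proved that there are sets of integers of upper Banach density arbitrarily close to 1/2 whose difference sets contain no Bohr neighbourhood of any integer. More strongly, the difference set can be made to miss a Bohr dense subset of any given Bohr dense set. We give a short, elementary proof of the stronger statement. It works with periodic sets of integers throughout, and rests on the pigeonhole principle, the Chinese remainder theorem, and the fact that a large random election is rarely close.

## 1. Introduction

The *Bohr topology* on $\mathbb Z$ is the weakest topology in which every homomorphism $\mathbb Z\to\mathbb R/\mathbb Z$ is continuous. A set is *Bohr dense* if it is dense in this topology. We write
$$\bar d(A)=\limsup_{n\to\infty}\frac{|A\cap[0,n)|}{n}.$$
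The upper Banach density $d^*(A)$ is at least $\bar d(A)$.

### Known results

Følner [2] proved that if $d^*(A)>0$, then $A-A$ contains a Bohr neighbourhood of $0$ apart from a set of density zero. Kříž [7] showed that the exceptional set cannot be dispensed with. See [5] for an exposition that incorporates Ruzsa's version of that construction.

Answering a question of Bergelson, Hegyvári, Ruzsa and himself, Griesmer [4] then showed that $A-A$ need not contain a Bohr neighbourhood of any integer.

**Theorem 1** (Griesmer). *Let $S\subseteq\mathbb Z$ be Bohr dense and let $0<\delta<1/2$. There are a Bohr dense set $S'\subseteq S$ and a set $A\subseteq\mathbb Z$ such that*
$$\bar d(A)\ge\delta\qquad\text{and}\qquad (A-A)\cap S'=\varnothing .$$

Since $\delta<1/2$ is arbitrary, this gives [4, Theorem 1.3] in full. The case $S=\mathbb Z$ gives [4, Theorem 1.2]. The constant $1/2$ cannot be increased, because $d^*(A)>1/2$ forces $A-A=\mathbb Z$.

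Recently Bienvenu, Griesmer, Le and Lê [1, Theorem 5.5] extended the case $S=\mathbb Z$ to sets $A-A+W-W$ with $W$ Bohr dense, again using the Bohr–Hamming balls of [4]. I know of no earlier proof of Theorem 1 simpler than the original.

### What is new

The contribution of this paper is the proof, which consists of two short lemmas and an induction.

The proof in [4] builds towers in $(\mathbb Z/p\mathbb Z)^d$ from "bias cells" indexed by subsets of $\mathbb Z/p\mathbb Z$. It thickens them into a torus, and perturbs a rational rotation to obtain nested Rohlin towers for a minimal rotation. It then applies a relative Kronecker theorem. Finally it returns to $\mathbb Z$ through a correspondence principle and a compactness theorem for nonrecurrence. None of these steps is needed here.

* Our coordinates are residues modulo large primes. These are exactly independent, so there is no torus rotation to construct. Pigeonholing and rounding replace Kronecker's theorem (Lemma 2).
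* A single plurality vote replaces the bias cells, the thickening and the towers (Lemma 3).
* The vote is unanimous on a long initial interval. Successive approximations to $A$ therefore stabilize, and no correspondence principle or compactness theorem for nonrecurrence is required.

Several ideas are inherited. The use of Hamming balls goes back to Kříž and Ruzsa. The principle that $k$ frequencies can obstruct only $k$ coordinates appears in Katznelson [6]. From [4] we keep the induction through finite approximations to Bohr denseness, and the idea of copying the previous set by means of a statistic that is insensitive to changes in a few coordinates. Nested initial segments are used in [5]. Products of cyclic groups of coprime orders are used to host Hamming balls, for a different purpose, in [8].

Sections 2–4 contain the whole proof of Theorem 1. Section 5, which is not needed for it, recovers the remaining main result of [4] and the extension from [1].

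## 2. Bohr sets and congruences

For $x\in\mathbb R^k$, let $|x|$ be the maximum norm, and let $\|x\|$ be the distance from $x$ to $\mathbb Z^k$ in that norm. For $k\ge1$, $m\in\mathbb Z$ and $\beta\in[0,1]^k$, put
$$B_k(m,\beta)=\{n\in\mathbb Z:\ \|(n-m)\beta\|<1/k\}.$$
These sets are Bohr open, as are all periodic sets. Every Bohr neighbourhood of $m$ contains a set $B_k(m,\beta)$ for each sufficiently large $k$: pad its list of frequencies with zeros.

Call $E\subseteq\mathbb Z$ a *$k$-net* if it meets $B_k(m,\beta)$ for all $|m|\le k$ and all $\beta\in[0,1]^k$. We use two facts.

* If $E_k$ is a $k$-net for every $k\ge1$, then $\bigcup_k E_k$ is Bohr dense. This follows from the previous paragraph.
* Every $k$-net $E$ contains a finite $k$-net. Indeed, for each $|m|\le k$, the open sets $\{\beta:\|(s-m)\beta\|<1/k\}$ with $s\in E$ cover the compact cube $[0,1]^k$.

**Lemma 2.** *Let $P$ be a finite set of primes, all greater than $k^{2k}$. Then every set $B_k(m,\beta)$ meets*
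$$H(P,k)=\{s\in\mathbb Z:\ s\equiv1 \pmod p\ \text{ for all but at most $k$ primes }p\in P\}.$$

*Proof.* Let $Q=\prod_{p\in P}p$, and fix $p\in P$. Partition $[0,1)^k$ into $k^{2k}$ half-open cubes of side $k^{-2}$. Two of the points $j(Q/p)\beta$, $0\le j\le k^{2k}$, lie in the same cube modulo $\mathbb Z^k$. Subtracting them gives an integer $u_p=j_pQ/p$ with $0<j_p<p$, and a vector $v_p\in\mathbb R^k$, such that
$$u_p\beta\equiv v_p \pmod{\mathbb Z^k},\qquad |v_p|<k^{-2}.$$
Note that $u_p$ is not divisible by $p$, but is divisible by every other prime in $P$.

Choose $J\subseteq P$ with $|J|\le k$ such that the vectors $v_p$, $p\in J$, have the same real span as all the $v_p$. For $p\in P\setminus J$, choose an integer $x_p$ with $m+x_pu_p\equiv1\pmod p$. There are real numbers $\lambda_p$, $p\in J$, such that
$$\sum_{p\in P\setminus J}x_pv_p+\sum_{p\in J}\lambda_pv_p=0 .$$
Put $x_p=\lfloor\lambda_p\rfloor$ for $p\in J$, and let $s=m+\sum_{p\in P}x_pu_p$. Then $s\equiv1\pmod p$ for every $p\in P\setminus J$, and
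$$\|(s-m)\beta\|\le\Big|\sum_{p\in P}x_pv_p\Big|=\Big|\sum_{p\in J}(x_p-\lambda_p)v_p\Big|<k\cdot k^{-2}=\frac1k. \qquad\blacksquare$$

## 3. The vote

**Lemma 3.** *Let $A\subseteq\mathbb Z$ be periodic with density greater than $\delta$, and let $k,L$ be positive integers. There are a finite set $P$ of primes greater than $L$, and a periodic set $A'$ with density greater than $\delta$, such that:*

**(a)** *$A'\cap[0,L)=A\cap[0,L)$.*

**(b)** *If $s\in A'-A'$, $|t|\le L$, and $s\equiv t\pmod p$ for all but at most $k$ primes $p\in P$, then $t\in A-A$.*

*Proof.* Write $A=\{n: n\bmod N\in R\}$, where $N\ge2$, $R\subseteq\mathbb Z/N\mathbb Z$ and $|R|/N>\delta$. Consider elections in which each of $\ell$ voters votes for an element of $\mathbb Z/N\mathbb Z$. Call a candidate a *clear winner* if it leads every other candidate by more than $2k$ votes.

Let $\pi_\ell$ be the probability that there is a clear winner when the votes are independent and uniform. If there is none, then some two tallies differ by at most $2k$. The difference of two given tallies is a sum of $\ell$ independent, identically distributed variables with mean $0$ and variance $2/N$. By the central limit theorem, it lies in $[-2k,2k]$ with probability tending to $0$. Hence $\pi_\ell\to1$ as $\ell\to\infty$.

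By symmetry, the probability of a clear winner belonging to $R$ is $\pi_\ell|R|/N$. Fix $\ell>2k$ such that $\pi_\ell|R|/N>\delta$.

*Definition of $A'$.* Let $P$ be a set of $\ell$ primes greater than $2L$. Write $r_p(n)\in\{0,\dots,p-1\}$ for the remainder of $n$ on division by $p$. Each integer $n$ determines an election, in which the prime $p\in P$ votes for $r_p(n)\bmod N$. Let $A'$ consist of those $n$ such that

1. $r_p(n)<p-L$ for every $p\in P$, and
2. the election of $n$ has a clear winner, and this winner belongs to $R$.

*Density.* The set $A'$ has period $Q=\prod_{p\in P}p$. If $n$ is uniform modulo $Q$, then the remainders $r_p(n)$ are independent and uniform, by the Chinese remainder theorem. Let $\min P\to\infty$ with $\ell,N,L$ fixed. The probability of condition 1 tends to $1$, and the probability of each possible list of votes tends to $N^{-\ell}$. So the density of $A'$ tends to $\pi_\ell|R|/N$. Fix $P$ for which this density exceeds $\delta$.

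*Proof of (a).* If $0\le n<L$, then $r_p(n)=n<p-L$ for every $p\in P$. Thus condition 1 holds, and all $\ell>2k$ votes go to $n\bmod N$. So $n\in A'$ if and only if $n\in A$.

*Proof of (b).* Difference sets are symmetric, so after negating both $s$ and $t$ if necessary, we may assume $0\le t\le L$. Let $n,n+s\in A'$, and let $c$ be the winner for $n$. By condition 1,
$$r_p(n+s)=r_p(n)+t$$
for every $p\in P$ with $s\equiv t\pmod p$. Hence the election of $n+s$ is obtained from that of $n$ by adding $t$ to every vote and then changing at most $k$ votes.

Changing $k$ votes cannot erase a lead of more than $2k$, so the winner for $n+s$ is $c+t$. By condition 2, both $c$ and $c+t$ lie in $R$. Therefore $t\in A-A$. $\blacksquare$

## 4. Proof of Theorem 1

We construct periodic sets $A_k$ of density greater than $\delta$, and finite sets $F_0\subseteq F_1\subseteq\cdots$, such that
$$(A_k-A_k)\cap F_k=\varnothing. \tag{$*$}$$
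Start with $A_0=2\mathbb Z$, $F_0=\{1\}$ and $L_0=0$.

At step $k\ge1$, choose a multiple $L_k$ of the period of $A_{k-1}$ such that
$$L_k>\max(L_{k-1},k^{2k})\qquad\text{and}\qquad F_{k-1}\subseteq[-L_k,L_k].$$
Apply Lemma 3 to $A_{k-1}$, $k$ and $L_k$, obtaining a set of primes $P_k$ and a periodic set $A_k$. By (b) with $t=s$, the set $A_k-A_k$ misses $F_{k-1}$. By (b) with $t=1\in F_{k-1}$, it also misses $H_k=H(P_k,k)$.

Each set $H_k\cap B_k(m,\beta)$ is Bohr open, since $H_k$ is periodic, and is nonempty by Lemma 2. It therefore meets $S$. Thus $S\cap H_k$ is a $k$-net, and it contains a finite $k$-net $E_k$. Setting $F_k=F_{k-1}\cup E_k$ gives $(*)$ and completes the step.

The set $S'=\bigcup_{k\ge1}E_k$ is Bohr dense and is contained in $S$. By (a), the sets $A_{k-1},A_k,A_{k+1},\dots$ all agree on $[0,L_k)$. So there is a set $A$ of nonnegative integers with
$$A\cap[0,L_k)=A_{k-1}\cap[0,L_k)\qquad\text{for every }k\ge1 .$$
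Since $L_k$ is a period of $A_{k-1}$, this intersection has more than $\delta L_k$ elements. Hence $\bar d(A)\ge\delta$.

Finally, let $a,a'\in A$ and $s\in S'$. For large $k$ we have $a,a'\in A_k$ and $s\in F_k$, so $a-a'\ne s$ by $(*)$. $\blacksquare$

## 5. Two complements

### All translates at once

A set $R\subseteq\mathbb Z$ is a *set of measurable recurrence* if, for every invertible probability preserving system $(X,\mu,T)$ and every $D$ with $\mu(D)>0$, some $n\in R$ satisfies $\mu(D\cap T^nD)>0$. Asking only for $D\cap T^nD\neq\varnothing$ gives the same notion, since one may delete a null set from $D$.

By Furstenberg's correspondence principle [3], a set of measurable recurrence meets $C-C$ whenever $\bar d(C)>0$. We use this only to translate the next statement into dynamical language. The deduction from Theorem 1 follows [4].

**Corollary 4** ([4, Corollary 1.4]). *Every Bohr dense set $S$ has a Bohr dense subset $S'$ such that, for every $m\in\mathbb Z$, the set $(S'-m)\setminus\{0\}$ misses $C-C$ for some $C$ with $\bar d(C)>0$. In particular, none of the sets $(S'-m)\setminus\{0\}$ is a set of measurable recurrence.*

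*Proof.* Enumerate $\mathbb Z$ as $m_1,m_2,\dots$, and put $S_0=S$. Applying Theorem 1 to $S_{k-1}-m_k$ gives a Bohr dense set $S_k\subseteq S_{k-1}$ and a set $C_k$ with
$$\bar d(C_k)>0,\qquad (C_k-C_k)\cap(S_k-m_k)=\varnothing .$$
Choose a finite $k$-net $E_k\subseteq S_k$. Then $S'=\bigcup_kE_k$ is Bohr dense.

Fix $k$. The set $S'\setminus S_k$ is finite, so there is a positive integer $q$ exceeding $|s-m_k|$ for all $s\in S'\setminus S_k$. Some residue class modulo $q$ meets $C_k$ in a set $C$ with $\bar d(C)>0$. Then $C-C\subseteq(C_k-C_k)\cap q\mathbb Z$, and this set misses $(S'-m_k)\setminus\{0\}$. $\blacksquare$

### Several Bohr dense summands

Write $hW$ for the $h$-fold sumset $W+\dots+W$.

**Proposition 5.** *For every integer $h\ge1$ and every $0<\delta<1/2$, there are a Bohr dense set $W=-W$ and a set $A$ with $\bar d(A)\ge\delta$ such that $(A-A)\cap(1+hW)=\varnothing$.*

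*Proof.* Run the construction of Section 4 with $F_k=1+hW_k$, where $\{0\}=W_0\subseteq W_1\subseteq\cdots$ are finite symmetric sets chosen as follows. At step $k$, apply Lemma 3 with $hk$ in place of $k$. Lemma 2 holds for every centre $m$, so $H(P_k,k)-1$ is a $k$-net. Choose a finite $k$-net $E_k$ inside it, and put $W_k=W_{k-1}\cup E_k\cup(-E_k)$.

Each $s\in F_k$ is the sum of some $t\in F_{k-1}$ and at most $h$ elements of $E_k\cup(-E_k)$. Each of those elements is divisible by all but at most $k$ primes of $P_k$. So $s\equiv t$ modulo all but at most $hk$ primes of $P_k$, and Lemma 3(b) gives $(*)$.

Take $W=\bigcup_kW_k$, and define $A$ as in Section 4. Every element of $1+hW$ lies in $F_k$ for all large $k$, so the conclusion follows as before. $\blacksquare$

For $h=3$, the set $A-A+W-W$ misses the Bohr dense set $1+W$. It therefore contains no Bohr neighbourhood of any integer, which recovers [1, Theorem 5.5].
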